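\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\smallskip}

\title{The co-degree threshold for the Fano plane for every $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_2(n,\bF)$ be the largest minimum co-degree of an $n$-vertex $3$-graph with no copy of the Fano plane $\bF$. Keevash, and later DeBiasio and Jiang, proved Mubayi's conjecture that $\ex_2(n,\bF)=\floor{n/2}$ when $n$ is sufficiently large. We prove this formula for every $n\geq 7$ by an elementary argument. We also find the sharp constant for stability: an $\bF$-free $3$-graph with minimum co-degree at least $(2/5+\ep)n$ becomes $2$-colorable after deleting $O(n^{3-c})$ edges, where $c=c(\ep)>0$, and $2/5$ cannot be lowered. Finally, for large $n$ we describe the extremal $3$-graphs for both parities.
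\end{abstract}

\section{Introduction}

Let $G$ be a $3$-graph with vertex set $V$. The \emph{co-neighborhood} $N(P)$ of a pair $P\subseteq V$ consists of the vertices $v$ for which $P\cup\{v\}$ is an edge, and $\deg(P)=|N(P)|$ is the \emph{co-degree} of $P$. The smallest co-degree in $G$ is denoted by $\delta_2(G)$. For a $3$-graph $H$, the \emph{co-degree threshold} $\ex_2(n,H)$ is the maximum of $\delta_2(G)$ over the $H$-free $3$-graphs $G$ on $n$ vertices. Like the Tur\'an number, it is known for very few $H$, and exact results usually require $n$ to be large.

The \emph{Fano plane} $\bF$ is the unique $3$-graph on seven vertices in which each pair lies in exactly one edge. It is not $2$-colorable. Hence it does not appear in the $3$-graph $B(n)$ formed by all triples that meet both of two disjoint sets of sizes $\floor{n/2}$ and $\ceiling{n/2}$. De Caen and F\"uredi \cite{DF} showed that $B(n)$ has asymptotically the most edges among $\bF$-free $3$-graphs. F\"uredi and Simonovits \cite{FS} and Keevash and Sudakov \cite{KS} made this exact for large $n$, and Bellmann and Reiher \cite{BR} completed the solution by treating every $n\geq 7$.

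The co-degree problem was introduced by Mubayi \cite{M}. He proved that $\ex_2(n,\bF)=(1/2+o(1))n$ and conjectured that the lower bound $\delta_2(B(n))=\floor{n/2}$ is exact for large $n$. Keevash \cite{K} confirmed this using hypergraph regularity. DeBiasio and Jiang \cite{DJ} then found a much shorter proof, which relies on supersaturation and so also needs $n$ to be large. (For other projective geometries, see \cite{KZ,K,FC}.) Our main result removes the assumption on $n$.

\begin{theorem}\label{main}
For every $n\geq 7$, we have $\ex_2(n,\bF)=\floor{\frac n2}$.
\end{theorem}

The formula fails for $n=5$ and $n=6$, where the complete $3$-graph is $\bF$-free. Our proof uses no regularity, supersaturation or computation, and it needs only that $\deg(P)+\deg(Q)>n$ for all disjoint pairs $P,Q$.

Keevash's argument also shows that an $\bF$-free $3$-graph is nearly $2$-colorable when $\delta_2(G)/n$ is sufficiently close to $1/2$. We determine how far below $1/2$ this persists. The result is analogous to the theorems of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES} and of Alon and Sudakov \cite{AS} for graphs.

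\begin{theorem}\label{stability}
For every $\ep>0$ there is $c>0$ such that each $\bF$-free $3$-graph $G$ on $n$ vertices with $\delta_2(G)\geq(\frac25+\ep)n$ can be made $2$-colorable by deleting $O_\ep(n^{3-c})$ edges. If $\frac25+\ep$ is replaced by any constant less than $\frac25$, then $\Omega(n^3)$ deletions may be necessary.
\end{theorem}

For large even $n$, Keevash \cite{K} proved that $B(n)$ is the only extremal $3$-graph. The next theorem covers odd $n$ as well, and gives the exact co-degree that forces $2$-colorability.

\begin{theorem}\label{extremal}
For sufficiently large $n$, every $\bF$-free $3$-graph $G$ on $n$ vertices with $\delta_2(G)\geq\floor{n/2}$ is a subgraph of $B(n)$. For every $n\geq10$ there is an $\bF$-free $3$-graph $G$ on $n$ vertices with $\delta_2(G)\geq\floor{n/2}-1$ that is not $2$-colorable.
\end{theorem}

Along the way we answer a question of Balogh, Butterfield, Hu, Lenz and Mubayi \cite{BBHLM} by showing that the co-chromatic threshold of $\bF$ is $1/2$ (Proposition \ref{chromatic}).

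Section \ref{lemmas} contains the lemmas we need and introduces \emph{boxes}, the main tool for Theorem \ref{main}. Theorems \ref{main}, \ref{stability} and \ref{extremal} are proved in Sections \ref{fano}, \ref{stab} and \ref{ext}, respectively. Section \ref{remarks} lists some questions that remain open.

\section{Lemmas}\label{lemmas}

A \emph{non-edge} is a set of three vertices that is not an edge. We write $e(U)$ for the number of edges inside a set $U$. For a pair $P$, let $M(P)=V\setminus N(P)$; note that $P\subseteq M(P)$. We say that $P$ \emph{misses} the vertices of $M(P)$.

\begin{definition}
A \emph{box} in $G$ is a triple $(X,Y,Z)$ of vertex sets, not necessarily disjoint, such that there is no edge $xyz$ with $x\in X$, $y\in Y$ and $z\in Z$. The \emph{diagonal sets} of a $4$-set $S=\{a,b,c,d\}$ are
\[
N(ab)\cap N(cd),\qquad N(ac)\cap N(bd),\qquad N(ad)\cap N(bc).
\]
\end{definition}

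The diagonal sets of $S$ are disjoint from $S$. Permuting or shrinking the three sets of a box gives a box. Our first lemma restates the observation behind the link graph method of de Caen and F\"uredi \cite{DF}.

\begin{lemma}\label{box}
In an $\bF$-free $3$-graph, the diagonal sets of any $4$-set form a box.
\end{lemma}

\begin{proof}
If $xyz$ is an edge with $x,y,z$ in the three sets above, in that order, then the edges $abx$, $cdx$, $acy$, $bdy$, $adz$, $bcz$, $xyz$ form a copy of $\bF$.
\end{proof}

\begin{lemma}\label{count}
Let $P,Q$ be disjoint pairs in a $3$-graph on $n$ vertices, and let $S=P\cup Q$. Then
\[
|N(P)\cap N(Q)|=\deg(P)+\deg(Q)-n+|M(P)\cap M(Q)|,
\]
and $|M(P)\cap M(Q)\cap S|$ is the number of non-edges in $S$.
\end{lemma}

\begin{proof}
The identity is inclusion-exclusion. A vertex $v\in P$ lies in $M(P)\cap M(Q)$ exactly when $Q\cup\{v\}$ is a non-edge, and likewise with $P$ and $Q$ exchanged.
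\end{proof}

These two lemmas are all that Theorem \ref{main} requires. The rest of this section prepares for Theorem \ref{stability}. Let $K(s)$ be the complete $3$-partite $3$-graph with parts of size $s$. Besides Ramsey's theorem, we use three known results.

\begin{theorem}[Erd\H{o}s \cite{E}]\label{erdos}
A $K(s)$-free $3$-graph on $n$ vertices has $O_s(n^{3-1/s^2})$ edges.
\end{theorem}

\begin{theorem}[Chudnovsky--Seymour \cite{CS}]\label{split}
Let $H_1$ be a disjoint union of complete graphs and let $H_2$ be a complete multipartite graph. There is $k$ such that the vertex set of any graph with no induced $H_1$ and no induced $H_2$ has a partition $A\cup B$ in which $A$ contains no independent set of size $k$ and $B$ contains no clique of size $k$.
\end{theorem}

The \emph{density} of a triple $(V_1,V_2,V_3)$ of disjoint vertex sets is the proportion of elements of $V_1\times V_2\times V_3$ that form edges. The triple is \emph{$\gamma$-regular} if its density changes by at most $\gamma$ on passing to any subsets $V_i'\subseteq V_i$ with $|V_i'|\geq\gamma|V_i|$.

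\begin{theorem}[Weak regularity lemma, Chung \cite{C}]\label{regularity}
For every $\gamma>0$ there is $T$ such that the vertex set of any sufficiently large $3$-graph has a partition into $t$ parts, where $1/\gamma\leq t\leq T$, such that the sizes of the parts differ by at most one and all but at most $\gamma\binom t3$ triples of parts are $\gamma$-regular.
\end{theorem}

We also need a standard consequence of the Cauchy--Schwarz inequality.

\begin{lemma}\label{c4}
Let $|U_1|=|U_2|=s\geq4/p^4$, and for $x\in U_1$ and $y\in U_2$ let $E_{xy}$ be an event of probability at least $p>0$. There are distinct $x,x'\in U_1$ and distinct $y,y'\in U_2$ with
$\Pr(E_{xy}\cap E_{xy'}\cap E_{x'y}\cap E_{x'y'})\geq p^4/2$.
\end{lemma}

\begin{proof}
If an outcome lies in a proportion $\rho$ of the events, then by two applications of Cauchy--Schwarz it lies in the fourfold intersection for a proportion at least $\rho^4$ of all quadruples $(x,x',y,y')$. By convexity, the intersection has average probability at least $p^4$. Quadruples with $x=x'$ or $y=y'$ contribute at most $2/s\leq p^4/2$ to this average.
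\end{proof}

Three disjoint pairs \emph{span an octahedron} if they are the parts of a copy of $K(2)$. Following \cite{DJ}, let $\bF^*$ consist of an octahedron and a seventh vertex that forms an edge with each of the three pairs. Since $\bF\subseteq\bF^*$, every $\bF$-free $3$-graph is $\bF^*$-free.

\begin{lemma}\label{sparse}
For every $0<\eta<1$ there is $r$ such that, in any $\bF^*$-free $3$-graph on $n$ vertices with $n$ sufficiently large, every set of $r$ vertices contains a pair $P$ with $e(N(P))\leq\eta n^3$.
\end{lemma}

\begin{proof}
Put $p=\eta^3$, $s=\ceiling{4/p^4}$ and $\gamma=1/s^2$, so that $\gamma\leq p^4/2\leq\eta/2$. Apply Theorem \ref{regularity}, and call a triple of parts \emph{useful} if it is $\gamma$-regular with density greater than $\gamma$. At most $(\frac12+\frac16+\frac16+o(1))\gamma n^3\leq\eta n^3/2$ edges have two vertices in one part, cross an irregular triple, or cross a triple of density at most $\gamma$. All other edges cross useful triples.

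Let $r$ be large in terms of $s$ and $T$, and suppose that $e(N(P))>\eta n^3$ for every pair $P$ in some $r$-set. For such a pair $P$, at most $\eta n$ vertices of $N(P)$ lie in parts $V_i$ with $|N(P)\cap V_i|<\eta|V_i|$, and these vertices meet at most $\eta n^3/2$ edges. So $N(P)$ contains a proportion at least $\eta$ of each part of some useful triple. By Ramsey's theorem, the same useful triple $(V_1,V_2,V_3)$ serves for all pairs in a large set $U$. Give $V_1\times V_2\times V_3$ the uniform distribution, and let $E_P$ be the event that all three coordinates lie in $N(P)$. Then $\Pr(E_P)\geq p$ for every pair $P\subseteq U$.

Order $U$, and call a $4$-set $a<b<c<d$ \emph{good} if $\Pr(E_{ab}\cap E_{cd})\geq\gamma$. Every $2s$-subset of $U$ contains a good $4$-set. Otherwise, splitting it into $s$ consecutive pairs would give events whose union has probability at least $sp-\binom s2\gamma>1$. By Ramsey's theorem again, $U$ has a $2s$-subset in which every $4$-set is good. Apply Lemma \ref{c4} to its lower and upper halves to obtain $x,x',y,y'$, and put
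\begin{equation}\label{XZ}
X=N(xx')\cap N(yy'),\qquad Z=N(xy)\cap N(xy')\cap N(x'y)\cap N(x'y').
\end{equation}
Each of $X$ and $Z$ contains a proportion at least $\gamma$ of each of $V_1,V_2,V_3$. As the triple is useful, there is an edge $uzz'$ with $u\in X$ and $z,z'\in Z$. The pairs $xx',yy',zz'$ and the vertex $u$ give a copy of $\bF^*$, a contradiction.
\end{proof}

\section{The co-degree threshold for every $n$}\label{fano}

Since $B(n)$ supplies the lower bound, Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{ore}
Let $G$ be a $3$-graph on $n\geq7$ vertices. If $\deg(P)+\deg(Q)>n$ for all disjoint pairs $P,Q$, then $G$ contains $\bF$.
\end{theorem}

\begin{proof}
Suppose that $G$ is $\bF$-free. By Lemma \ref{count}, all disjoint pairs $P,Q$ satisfy
\begin{equation}\label{gain}
|N(P)\cap N(Q)|\geq|M(P)\cap M(Q)|+1.
\end{equation}
In particular, if a $4$-set contains $j$ non-edges, then each of its diagonal sets has at least $j+1$ vertices. The idea is to use the extra $1$ in \eqref{gain} to turn a box into a larger one.

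\step{Step 1. Every $4$-set contains at most two non-edges.}

If not, Lemma \ref{box} gives a box whose three sets have size at least $4$. Choose a box $(X,Y,Z)$ with $|Y|=2$ and $|X|=|Z|=t$, where $t$ is as large as possible. Then $t\geq4$.

Write $Y=\{y,y'\}$, and let $Q=\{z,z'\}$ be any pair in $Z\setminus Y$. By the definition of a box,
\begin{equation}\label{inside}
X\subseteq M(yz)\cap M(y'z')\quad\text{and}\quad X\subseteq M(yz')\cap M(y'z).
\end{equation}
By \eqref{gain}, the two corresponding diagonal sets of $Y\cup Q$ have size at least $t+1$. By Lemma \ref{box} and the maximality of $t$, the third diagonal set $N(Y)\cap N(Q)$ has size at most $1$. Lemma \ref{count} now gives
\begin{equation}\label{tight}
M(Y)\cap M(Q)=\emptyset\quad\text{and}\quad \deg(Y)+\deg(Q)=n+1,
\end{equation}
and so $Y\cup Q$ contains no non-edge. Thus $Q\subseteq N(Y)$. Moreover, $X$ is disjoint from $Y\cup Q$, by \eqref{inside} and the second part of Lemma \ref{count}.

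Since $|Z\setminus Y|\geq2$, the pairs $Q$ cover $Z\setminus Y$. Hence $X$ is disjoint from $Y\cup Z$, and $Z\setminus Y\subseteq N(Y)$. The same holds with $X$ and $Z$ exchanged. Therefore $X,Y,Z$ are pairwise disjoint and $\deg(Y)\geq2t$.

Take disjoint pairs $Q,Q'\subseteq Z$. By \eqref{tight}, the co-neighborhood of every pair in $Z$ contains $M(Y)$, so all three diagonal sets of $Q\cup Q'$ contain $M(Y)$. As $Y\subseteq M(Y)$, the triple $(M(Y),Y,M(Y))$ is a box, and so $|M(Y)|\leq t$. Using \eqref{tight} once more,
\[
\deg(Q)+\deg(Q')=2|M(Y)|+2\leq|M(Y)|+2t\leq|M(Y)|+\deg(Y)=n,
\]
a contradiction.

\step{Step 2. Some pair lies in at least two non-edges.}

Suppose not. As $G$ is $\bF$-free and $n\geq7$, there is a non-edge $abc$. Any four further vertices contain at most one non-edge, so we can choose among them an edge $W$ and a fourth vertex $d$. We have $W\subseteq N(ab)\cap N(ac)\cap N(bc)$. The pairs $uv$ with $u\in\{a,b,c\}$ and $v\in W$ for which $duv$ is a non-edge form a matching. Deleting a matching from $K_{3,3}$ leaves a graph with a perfect matching. So we can write $W=\{x,y,z\}$ in such a way that $cdx$, $bdy$ and $adz$ are edges. This contradicts Lemma \ref{box}.

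\step{Step 3. The final contradiction.}

Let $ab$ be a pair lying in the maximum number $\Delta\geq2$ of non-edges, and let $abc$ and $abd$ be two of them. Put $S=\{a,b,c,d\}$ and
\[
X=N(ab)\cap N(cd),\qquad Y=N(ac)\cap N(bd),\qquad Z=N(ad)\cap N(bc).
\]
Each of these sets has at least three vertices.

First we show that $X\cup Y\cup Z=V\setminus S$. Let $v\notin S\cup Y\cup Z$. Then $v$ is missed by one of $ac,bd$ and by one of $ad,bc$. By Step 1, it is not missed by both $ac$ and $bc$, nor by both $ad$ and $bd$. After exchanging $a$ and $b$ if necessary, $acv$ and $adv$ are therefore non-edges. Applying Step 1 to $\{a,b,c,v\}$ and $\{a,c,d,v\}$ shows that $abv$ and $cdv$ are edges. So $v\in X$.

Next we find a vertex $w\in Y\cap Z$. If $n\leq9$, one exists because $|Y|+|Z|\geq6>n-4$. If $\Delta\geq3$, take a third non-edge $abw$; by Step 1, all of $acw,bcw,adw,bdw$ are edges. If $\Delta=2$ and $n\geq10$, each of $ac,bc,ad,bd$ misses at most one vertex outside $S$, so some $w\notin S$ is missed by none of them.

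Now take any distinct $y\in Y\setminus\{w\}$ and $z\in Z\setminus\{w\}$. If there were a vertex $x\in X\setminus\{w,y,z\}$, then $xyz$, $xyw$ and $xwz$ would be non-edges by Lemma \ref{box}, contrary to Step 1. Hence $X=\{w,y,z\}$. Since $|Y|,|Z|\geq3$, every vertex of $Y\cup Z$ belongs to such a triple $\{w,y,z\}$. It follows that $V\setminus S=X$, and so $n=7$. But $X$ is a non-edge by Lemma \ref{box}, which gives $\deg(ab)+\deg(yz)\leq3+4=n$, a contradiction.
\end{proof}

\section{The threshold for stability}\label{stab}

By Theorem \ref{erdos}, the first assertion of Theorem \ref{stability} is a consequence of the following structural result.

\begin{theorem}\label{structure}
For every $\ep>0$ there is $s$ such that the vertex set of any $\bF^*$-free $3$-graph $G$ on $n$ vertices with $\delta_2(G)\geq(\frac25+\ep)n$ can be partitioned into two sets, neither of which contains a copy of $K(s)$.
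\end{theorem}

\begin{proof}
We may assume that $\ep\leq1/100$ and, by increasing $s$ at the end, that $n$ is large. Let $\eta=\ep^3/18$ and take $r$ from Lemma \ref{sparse}. Let $\cI$ be the family of sets $I\subseteq V$ with $|I|\geq(\frac25+\ep)n$ and $e(I)\leq\eta n^3$.

Suppose that $I,J\in\cI$, $Z\subseteq I\cap J$ and $|Z|\geq\ep n$. There are at least $\ep^2n^2/3$ pairs $P\subseteq Z$, and the sum of $|N(P)\cap(I\cup J)|$ over them is at most $3e(I)+3e(J)\leq6\eta n^3$. Thus
\begin{equation}\label{average}
|N(P)\cap(I\cup J)|\leq\ep n\quad\text{for some pair }P\subseteq Z.
\end{equation}

\step{Step 1. Coloring the pairs.}

For $I,J\in\cI$, write $I\sim J$ if $|I\cap J|\geq\ep n$. By \eqref{average} and the co-degree condition,
\begin{equation}\label{union}
I\sim J\quad\text{implies}\quad|I\cup J|\leq3n/5.
\end{equation}
If $I\sim J$ and $J\sim L$, then $|J\setminus I|,|J\setminus L|\leq n/5$, and hence $|I\cap J\cap L|\geq\ep n$. So $\sim$ is an equivalence relation, and any three equivalent sets have a common vertex. There are at most two classes, since three pairwise inequivalent sets would cover at least $3(\frac25+\ep)n-3\ep n>n$ vertices.

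Name the classes red and blue. Give a pair $P$ the color of $N(P)$ if $N(P)\in\cI$, and color it gray otherwise. By Lemma \ref{sparse}, there is no gray clique of size $r$. Since $G$ is $\bF^*$-free,
\begin{equation}\label{octa}
\text{no three red pairs, and no three blue pairs, span an octahedron.}
\end{equation}

\step{Step 2. There is $q=q(\ep)$ such that any two disjoint red cliques of size $q$ have a red pair between them, and likewise for blue.}

By symmetry it suffices to treat red. Suppose that two disjoint red $q$-cliques have no red pair between them. For large $q$, the bipartite Ramsey theorem gives subsets $U_1,U_2$ of the two cliques, each of size $\ceiling{4/\eta^4}$, between which all pairs are gray or all pairs are blue. For $x,x'\in U_1$ and $y,y'\in U_2$, define $X$ and $Z$ as in \eqref{XZ}. Every pair in $Z$ spans an octahedron with $xx'$ and $yy'$.

In the gray case, apply Lemma \ref{c4} to the events that a random triple of vertices is an edge inside $N(xy)$. We obtain $x,x',y,y'$ with $e(Z)\geq\frac12\eta^4\binom n3$, so $Z$ contains $K(r)$ by Theorem \ref{erdos}. Each part of this copy contains a pair that is not gray, and by \eqref{octa} one of these three pairs is red. Together with $xx'$ and $yy'$, it contradicts \eqref{octa}.

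In the blue case, apply Lemma \ref{c4} to the events that a random vertex lies in $N(xy)$. We obtain $x,x',y,y'$ with $|Z|\geq\frac12(\frac25)^4n\geq\ep n$. Let $I=N(xy)$. By \eqref{average} with $J=I$, some pair $P\subseteq Z$ has $|N(P)\cap I|\leq\ep n$. We have $N(P)\cap X=\emptyset$ because $G$ is $\bF^*$-free. Also $|X|\geq(\frac15+2\ep)n$ by \eqref{union}, and $|X\cap I|<\ep n$ because $N(xx')$ is red and $I$ is blue. This gives the contradiction
\[
|I\cup N(P)\cup X|\geq2\left(\tfrac25+\ep\right)n+\left(\tfrac15+2\ep\right)n-2\ep n>n.
\]

\step{Step 3. The partition.}

Let $R(\cdot,\cdot)$ denote the graph Ramsey number, and put $q'=R(q,r)$. By Step 2, the red graph has no induced copy of $2K_q$. It has no induced $K_{q',q'}$ either: each side would contain a blue $q$-clique, and no blue pair would join these cliques. Take $k$ and $V=A\cup B$ from Theorem \ref{split}, and put $s=R(k,r)\geq k$. Every $s$-subset of $A$ contains a red pair, and every $s$-subset of $B$ contains a blue pair. By \eqref{octa}, neither $A$ nor $B$ contains $K(s)$.
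\end{proof}

We turn to constructions. Given a partition $V=A\cup B\cup S$, a triple has \emph{type} $AAB$ if it has two vertices in $A$ and one in $B$, and similarly for the other types.

\begin{lemma}\label{six}
If every edge of $G$ has type $AAB$, $ABB$, $ABS$, $ASS$ or $SSS$, then any copy of $\bF$ in $G$ has at least six vertices in $S$.
\end{lemma}

\begin{proof}
As $\bF$ is not $2$-colorable, the copy has an edge inside $A$ or inside $B\cup S$. This edge must lie in $S$. Any two of the other four vertices form an edge with one of its vertices. So at most one of the four lies in $A$. If one of them were in $B$, the other three would all lie in $A$. Hence at least three of them lie in $S$.
\end{proof}

The next example is adapted from a construction of Balogh, Butterfield, Hu, Lenz and Mubayi \cite{BBHLM}. They used the same proportions $3/5$ and $2/5$, with a Kneser-type hypergraph in place of $S$.

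\begin{example}\label{twofifths}
Fix $0<\beta<1/5$. Partition $n$ vertices into $S=S_1\cup S_2\cup S_3$, $A=A_1\cup A_2\cup A_3$ and $B$, where $|S_i|=\floor{\beta n}$ and $|A_i|=\floor{(n-|S|)/5}$. The edges of $G$ are all triples of types $AAB$, $ABB$, $ABS$ and $S_1S_2S_3$, and all triples of type $ASS$ other than those of type $A_iS_iS_i$ for $i=1,2,3$.
\end{example}

\begin{proposition}
For large $n$, the $3$-graph $G$ in Example \ref{twofifths} is $\bF$-free and has $\delta_2(G)\geq(\frac25-2\beta)n$. Every $2$-coloring of its vertices has $\Omega_\beta(n^3)$ monochromatic edges.
\end{proposition}

\begin{proof}
Every co-neighborhood contains two of the sets $A_i$, or contains $B$, or has size $n-2$. Since $|B|\geq2|A_1|$, we get $\delta_2(G)\geq2|A_1|\geq(\frac25-2\beta)n$.

Suppose that $G$ contains a copy of $\bF$. By Lemma \ref{six}, six of its vertices lie in $S$; let $u$ be the seventh. The four edges avoiding $u$ have type $S_1S_2S_3$, and each of the six vertices is in two of them. So each $S_i$ contains exactly two of the six vertices, and these two form an edge with $u$. Then $u\in A\setminus A_i$ for all $i$, which is impossible.

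Given a $2$-coloring, assign to each of the seven classes a color used on at least half of its vertices. If some $A_i$ gets the color of $B$, there are $\Omega_\beta(n^3)$ monochromatic edges of type $A_iBB$. Otherwise all the $A_i$ get the same color. If some $S_i$ also gets that color, use the edges of type $A_jS_iS_i$ with $j\neq i$. If none does, use the edges of type $S_1S_2S_3$.
\end{proof}

This completes the proof of Theorem \ref{stability}.

The \emph{co-chromatic threshold} of $\bF$ is the infimum of those $c$ for which the $\bF$-free $3$-graphs with $\delta_2(G)\geq c|V(G)|$ have bounded chromatic number. It was shown in \cite{BBHLM} to lie between $2/5$ and $1/2$, and Question 37 of the arXiv version asks for its value. Lemma \ref{six} gives the answer.

\begin{proposition}\label{chromatic}
For every $k$ there is $C$ such that, for all large $n$, some $\bF$-free $3$-graph on $n$ vertices has minimum co-degree at least $n/2-C$ and chromatic number at least $k$. Hence the co-chromatic threshold of $\bF$ is $1/2$.
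\end{proposition}

\begin{proof}
Erd\H{o}s and Hajnal \cite{EH} proved that there are $3$-graphs with arbitrarily large girth and chromatic number. Place on a set $S$ a fixed $3$-graph with chromatic number at least $k$ and no cycle of length at most $3$. Split the other $n-|S|$ vertices evenly into $A$ and $B$, and add all triples of types $AAB$, $ABB$, $ABS$ and $ASS$. Every co-degree is at least $\floor{(n-|S|)/2}$. Any six vertices of $\bF$ span a cycle of length $3$, so by Lemma \ref{six} there is no copy of $\bF$.
\end{proof}

\section{The extremal $3$-graphs}\label{ext}

We begin with the construction for the second assertion of Theorem \ref{extremal}.

\begin{example}\label{minusone}
Let $n\geq10$, and let $A,B$ be disjoint sets with $|A|=\floor{n/2}-1$ and $|B|=\ceiling{n/2}+1$. Fix distinct $x,y,z\in B$ and disjoint pairs $P,Q\subseteq A$. Start with all triples that meet both $A$ and $B$. Delete those that consist of $y$ or $z$ and two vertices of $A$, except for $P\cup\{y\}$ and $Q\cup\{z\}$. Then add the edge $xyz$.
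\end{example}

\begin{proposition}
The $3$-graph in Example \ref{minusone} is $\bF$-free, is not $2$-colorable, and has minimum co-degree at least $\floor{n/2}-1$.
\end{proposition}

\begin{proof}
Pairs inside $B$ have co-degree at least $|A|$, and all other pairs have co-degree at least $|B|-2\geq|A|$. In a proper $2$-coloring, two vertices of $A$ would share a color, say red. This forces $B\setminus\{y,z\}$ to be blue, then $A$ to be red, and then $y$ and $z$ to be blue. So $xyz$ would be monochromatic.

A copy of $\bF$ must use $xyz$, the only edge inside $A$ or $B$. Any two of its other four vertices form an edge with one of $x,y,z$, so at least three of the four lie in $A$. The three pairs among these three vertices form edges with $x$, $y$ and $z$, one each. Then $P$ and $Q$ are two of these pairs, although they are disjoint.
\end{proof}

It remains to prove the first assertion. The \emph{link} of a vertex is the graph of the pairs that form an edge with it.

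\begin{proof}[Proof of Theorem \ref{extremal}]
Put $m=\floor{n/2}$, and let $G$ be $\bF$-free with $\delta_2(G)\geq m$. If $G$ is $2$-colorable, a pair in the larger color class shows that the smaller class has at least $m$ vertices, so $G\subseteq B(n)$. Suppose then that there is a sequence of such $3$-graphs $G$, with $n\to\infty$, none of which is $2$-colorable. Asymptotic notation refers to this sequence, and ``almost all'' means all but $o(n)$ vertices.

Choose a partition $V=A\cup B$ with $|A|\leq|B|$ that minimizes $e(A)+e(B)$. By Theorem \ref{stability}, this minimum is $o(n^3)$. The average co-degree of a pair in $B$ is at most $|A|+o(n)$, so both parts have size $n/2+o(n)$. For a vertex $v$, let $w(v)$ be the proportion of pairs in the opposite part that miss $v$, and let $w(U)=\sum_{v\in U}w(v)$. Averaging the co-degrees within each part gives
\begin{equation}\label{weights}
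m\leq|B|-w(B)+\frac{3e(A)}{\binom{|A|}2},\qquad
m\leq|A|-w(A)+\frac{3e(B)}{\binom{|B|}2}.
\end{equation}
Thus $w(V)=o(n)$, which means that only $o(n^3)$ non-edges meet both parts.

\step{Step 1. We have $n=2m+1$, $|A|=m$ and $e(A)=0$.}

Suppose that, along a subsequence, some vertex $v$ lies in $\Omega(n^2)$ edges inside its own part. By the choice of the partition, its link has $\Omega(n^2)$ pairs in each part. There are then $\Omega(n^6)$ ways to choose three disjoint pairs of the link, two in $A$ and one in $B$. All but $o(n^6)$ of these choices span an octahedron, and we obtain $\bF^*$. So the maximum degree inside the parts is $o(n^2)$.

Next, we claim that
\begin{equation}\label{sixth}
\text{every edge inside a part has a vertex $v$ with $w(v)\geq1/6$.}
\end{equation}
Indeed, if $xyz$ has no such vertex, choose distinct $a,b,c,d$ at random from the opposite part. With positive probability all six of $abx,cdx,acy,bdy,adz,bcz$ are edges, contrary to Lemma \ref{box}.

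It follows that $e(A)+e(B)\leq6w(V)\cdot o(n^2)$. Adding the inequalities in \eqref{weights} now gives $(1-o(1))w(V)\leq n-2m$. Since $G$ is not $2$-colorable, \eqref{sixth} shows that $w(V)>0$. Therefore $n=2m+1$ and $w(V)\leq1+o(1)$. The second inequality in \eqref{weights} becomes $m\leq|A|-w(A)+o(1)$. As $|A|\leq m$, we get $|A|=m$ and $w(A)=o(1)$, so $e(A)=0$ by \eqref{sixth}.

\step{Step 2. Some $z\in B$ has $w(z)=1-o(1)$ and lies in every edge inside $B$.}

By Step 1, each pair in $A$ misses at most one vertex of $B$, so $w(B)\leq1$. For $v\in B$, sum the co-degrees of the $m$ pairs $vb$ with $b\in B\setminus\{v\}$. Edges inside $B$ contribute $o(n^2)$ to the sum, so
\begin{equation}\label{link}
\text{the link of each $v\in B$ contains all but $o(n^2)$ pairs between $A$ and $B$.}
\end{equation}

Let $xyz$ be an edge inside $B$. Call a triple in $A$ \emph{rainbow} if it can be labeled $a_1,a_2,a_3$ so that $a_2a_3x$, $a_1a_3y$ and $a_1a_2z$ are edges. In that case, for every $b\in B\setminus\{x,y,z\}$, one of $a_1bx$, $a_2by$, $a_3bz$ is a non-edge by Lemma \ref{box}. By \eqref{link}, only $o(n^4)$ quadruples $(a_1,a_2,a_3,b)$ have such a non-edge. So there are $o(n^3)$ rainbow triples.

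Every pair in $A$ forms an edge with at least two of $x,y,z$. By Hall's theorem, the three pairs of a non-rainbow triple all miss the same one of $x,y,z$. Hence, in all but $o(n^4)$ of the $4$-subsets of $A$, all six pairs miss the same one of $x,y,z$. Considering two independent random pairs in $A$, we find that $w(x)^2+w(y)^2+w(z)^2\geq1-o(1)$. Since $w(B)\leq1$, we may assume that $w(z)=1-o(1)$. Then $w(B\setminus\{z\})=o(1)$, and \eqref{sixth} completes the step.

\step{Step 3. The link of $z$.}

Let $C=B\setminus\{z\}$. Both $A$ and $C$ have size $m$ and contain no edge. Let $D$ consist of the pairs in the link of $z$ that lie inside $A$ or inside $C$. By Steps 1 and 2, $D$ has $o(n^2)$ edges. Since $G$ is not $2$-colorable, $D$ has an edge in each of $A$ and $C$. From here on the roles of $A$ and $C$ are symmetric. The co-degree condition gives the following fact.
\begin{itemize}
\item[$(*)$] A pair inside one of $A,C$ misses at most one vertex of the other, and misses none unless it belongs to $D$.
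\end{itemize}

Call a vertex \emph{light} if its degree in $D$ is at most $\sqrt{2|D|}=o(n)$. Fewer than $\sqrt{2|D|}$ vertices are not light, so each of them has a light neighbor in $D$. Thus $D$ has edges $aa'\subseteq A$ and $cc'\subseteq C$ with $a'$ and $c'$ light. We claim that every such choice satisfies
\begin{equation}\label{small}
|N(a'c)\cap C|=o(n)\quad\text{and}\quad|N(ac')\cap A|=o(n).
\end{equation}

By $(*)$, the set $N(a'c)$ contains almost all of $A$, the set $N(ac')$ contains almost all of $C$, and $N(a'c')$ contains almost all of $V$. Put $Y=N(ac)\cap N(a'c')$ and $Z=N(ac')\cap N(a'c)$. Since $z\in N(aa')\cap N(cc')$, Lemma \ref{box} shows that the link of $z$ has no pair joining $Y$ to $Z$. We have $|Y|\geq m-o(n)$, so by symmetry we may assume that $|Y\cap A|\geq n/5$. Then \eqref{link} gives $|Z\cap C|=o(n)$, and the first estimate in \eqref{small} follows. This estimate says that $cv$ misses $a'$ for almost all $v\in C$. By $(*)$, these pairs $cv$ do not miss $a$, so $Y$ contains almost all of $C$. Now \eqref{link} gives $|Z\cap A|=o(n)$, and the second estimate follows.

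By the second estimate and $(*)$, we have $av\in D$ for almost all $v\in A$. So $a$ has a light neighbor $a''\neq a'$ in $D$. Applying \eqref{small} to $aa',cc'$ and to $aa'',cc'$, we find $v\in C\setminus\{c\}$ such that $cv$ misses both $a'$ and $a''$. This contradicts $(*)$.
\end{proof}

\section{Concluding remarks}\label{remarks}

DeBiasio and Jiang \cite{DJ} also proved that $\ex_2(n,\bF^*)=\floor{n/2}$ for large $n$. This formula does not extend to all $n\geq7$. The complement of $\bF$ has minimum co-degree $4$ and contains no octahedron. Indeed, any six vertices span four edges of $\bF$. Each of these would have to contain one of the three pairs of the octahedron, but no two of them share a pair.

Theorem \ref{main} holds for all $n\geq7$, whereas we have proved the description of the extremal $3$-graphs only for large $n$. When $\delta_2(G)=n/2$, the extra $1$ in \eqref{gain} is lost, and the argument of Section \ref{fano} no longer applies.

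\begin{problem}
Is $B(n)$ the only $\bF$-free $3$-graph on $n$ vertices with minimum co-degree $n/2$, for every even $n\geq8$?
\end{problem}

The exponent $c$ in Theorem \ref{stability} comes from regularity and Ramsey arguments, so it is very small.

\begin{problem}
Can $c$ in Theorem \ref{stability} be chosen independently of $\ep$? If so, what is its best value?
\end{problem}

\end{document}
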